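\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Endr}{\mathscr{E}\mathit{nd}}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
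\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ccal}{\mathscr{C}}
\newcommand{\hkr}{\mathfrak{r}}
\newcommand{\Gtwo}{\mathrm{G}_2}

\title{\bf Transversal gluing of $\Gtwo$-instantons via kernel bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Menet, Nordstr\"om and S\'a Earp: a
certain matching pair of building blocks carries non-rigid rank $2$ bundles
which glue transversally to a $\Gtwo$-instanton on the twisted connected sum.
In place of the Hartshorne--Serre construction, we write both bundles as
kernels of explicit maps, and read their deformation theory off the defining
sequences. The argument needs no moduli spaces of sheaves and no assumption on
the Picard groups of the K3 surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The first $\Gtwo$-instanton on a twisted connected sum to be glued from
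non-rigid pieces was found by Menet, Nordstr\"om and S\'a Earp \cite{MNS}. Our
purpose is to prove their existence theorem by a shorter and more elementary
route.

On a $7$-manifold with a torsion-free $\Gtwo$-structure $\phi$, a connection is
called a \emph{$\Gtwo$-instanton} when the wedge product of its curvature with
$*\phi$ is zero. For twisted connected sums, a gluing theorem turns the search
for such connections into a question about holomorphic bundles on projective
$3$-folds, and it is this question that we treat. The survey \cite{Survey}
covers the analytic background.

\subsection{\texorpdfstring{$\Gtwo$}{G2}-instantons over twisted connected sums}

The twisted connected sum \cite{Kovalev,CHNP} starts from two \emph{building
blocks} $(Z_\pm,S_\pm)$, which are $3$-folds fibred over $\PP^1$ with an
anticanonical K3 fibre $S_\pm$, and a \emph{matching} $\hkr:S_+\to S_-$ with
respect to K\"ahler classes $k_\pm$ on $Z_\pm$ (Definitions \ref{def:block} and
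\ref{def:match}). It returns a closed $7$-manifold $X$ with torsion-free
$\Gtwo$-structures $\phi_T$, $T\gg1$, of holonomy $\Gtwo$.

Stability will always mean slope stability. We use the Hitchin--Kobayashi
correspondence on a polarised surface $S$ in the following form
\cite{Donaldson}, \cite[Chapter 6]{DK}. An irreducible anti-self-dual (ASD)
unitary connection $\theta$ defines a stable holomorphic bundle $\cF$ of degree
zero, and each such bundle comes from a unique $\theta$. Moreover, the space
$H^1_\theta$ of trace-free infinitesimal deformations of $\theta$ is identified
with $H^1(S,\Endr_0\cF)$, as a real vector space, by taking $(0,1)$-parts.

\begin{thm}[S\'a Earp--Walpuski {\cite[Theorem 1.2]{SW}}]\label{thm:gluing}
Consider a matching pair of building blocks as above, and holomorphic bundles
$F_\pm\to Z_\pm$ of rank $n$ with these four properties.
\begin{description}
\item[Asymptotic stability] The bundle $F_\pm|_{S_\pm}$ is stable for
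$k_\pm|_{S_\pm}$; let $\theta_\pm$ be its ASD instanton.
\item[Compatibility] The map $\hkr$ lifts to an isomorphism
$\bar\hkr:F_+|_{S_+}\to F_-|_{S_-}$ with $\bar\hkr^*\theta_-=\theta_+$.
\item[Inelasticity] $H^1(Z_\pm,\Endr_0(F_\pm)(-S_\pm))=0$.
\item[Transversality] The restriction maps
\[
\res_\pm:H^1(Z_\pm,\Endr_0F_\pm)\to H^1(S_\pm,\Endr_0F_\pm|_{S_\pm})
\cong H^1_{\theta_\pm}
\]
satisfy $\image(\res_+)\cap\bar\hkr^*\image(\res_-)=0$.
\end{description}
Then, for $T\gg1$, a $\PP U(n)$-bundle over $(X,\phi_T)$ carries an irreducible
and unobstructed $\Gtwo$-instanton.
\end{thm}

\subsection{Gluing kernel bundles}

Walpuski \cite{Walpuski} first met these hypotheses, in a case where
$H^1_{\theta_\pm}=0$ and transversality is vacuous. The example of \cite{MNS}
has $H^1_{\theta_\pm}\neq0$. We prove their main theorem
\cite[Theorem 1.3]{MNS}, and include this non-rigidity in the statement.

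\begin{thm}\label{thm:main}
Let $Y_+=\PP^1\times\PP^2$. One can find a double cover $Y_-$ of
$\PP^1\times\PP^2$ with smooth branch divisor of bidegree $(2,2)$, matching
building blocks $Z_\pm=\Bl_{\ccal_\pm}Y_\pm$, and rank $2$ holomorphic bundles
$F_\pm\to Z_\pm$ having all four properties in Theorem \ref{thm:gluing}. In
addition,
\[
h^1(Z_\pm,\Endr_0F_\pm)=1
\quad\text{and}\quad
h^1(S_\pm,\Endr_0F_\pm|_{S_\pm})=2 .
\]
\end{thm}

The only previous proof we know is that of \cite{MNS}, also presented in
\cite{Survey}. There the bundles come from the Hartshorne--Serre
correspondence. Their stability is checked by a Hoppe-type criterion from
\cite{JMPS} and a search through divisor classes. Compatibility and
transversality rest on the theorem that a $2$-dimensional moduli space of
sheaves on a K3 surface is again a K3 surface, for a polarisation lying on no
wall. Inelasticity is deduced from a formula for $\dim\Ext^1(E,E)$, obtained
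from a spectral sequence and a series of vanishing lemmas. We shall need none
of these steps.

\subsection{Survey of the proof of Theorem \ref{thm:main}}

\begin{itemize}
\item
Section \ref{sec:blocks} sets up the blocks and quotes their matching from
Crowley and Nordstr\"om \cite{CN}, as is done in \cite{MNS}.

\item
Section \ref{sec:bundles} defines the bundles. A point $q\in Y_+$ is the zero
locus of a section of a rank $3$ bundle. If we blow up a curve through $q$,
the zero locus acquires codimension $2$, so the syzygies of the section form a
rank $2$ \emph{bundle} $E_+$. The bundle $E_-$ is the kernel of the evaluation
map of a ruling on a quadric surface in $Y_-$.

\item
Section \ref{sec:stable} shows that $E_-|_{S_-}$ is stable. It also shows that
every stable bundle on $S_+$ with the right Chern classes is the syzygy bundle
of a point, whose deformations along the blow-up curve extend to $Z_+$.

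\item
Section \ref{sec:inelastic} proves $\Ext^2(E_\pm,E_\pm)=0$ from the defining
sequences. This gives inelasticity, and completes the following counterpart of
\cite[Theorem 1.4]{MNS}, where $A$ and $B$ are the hyperplane classes of
$\PP^1$ and $\PP^2$.

\begin{thm}\label{thm:extend}
Let $S\subset Y_+$ be any smooth anticanonical surface, and let $\cG\to S$ be a
rank $2$ bundle with $c_1=-A-B$ and $c_2=4$ which is stable for $A+B$. Given a
complex line $V\subset H^1(S,\Endr_0\cG)$, one can choose a smooth curve
$\ccal\in|{-K_{Y_+}}|_S|$ so that $\cG$ extends to an inelastic bundle on
$\Bl_\ccal Y_+$ with $\image(\res)=V$.
\end{thm}

\item
Section \ref{sec:proof} carries $E_-|_{S_-}$ across the matching and extends it
by Theorem \ref{thm:extend}, in a transverse direction.
\end{itemize}

We keep from \cite{MNS} the matching, the Chern classes on $S_\pm$, the
extensions \eqref{eq:ext}, and the central idea of choosing $\ccal_+$ last,
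with a prescribed tangent line. No result of that paper is assumed. Our
constructions adapt classical ones: $E_+$ is modelled on Mukai's reflection of
the ideal sheaf of a point \cite{Mukai}, applied to the section that appears in
Beilinson's resolution of the diagonal \cite{Beilinson}, and $E_-$ is an
elementary modification of the kind used by Lazarsfeld \cite{Lazarsfeld}.
Kernels and monads were proposed as a source of asymptotically stable bundles
in \cite{JMPS}.

\section{\texorpdfstring{$\Gtwo$}{G2}-manifolds via two Fano 3-folds}
\label{sec:blocks}

The material in this section is known. Let $Y_\pm$ be as in Theorem
\ref{thm:main}. We write $\cO(a,b)$ for the usual line bundle on
$\PP^1\times\PP^2$ and for all its pull-backs. Both $3$-folds are Fano, with
$-K_{Y_+}=\cO(2,3)$ and $-K_{Y_-}=\cO(1,2)$.

\subsection{Building blocks and blow-up curves}

\begin{defi}\label{def:block}
Let $Z$ be a smooth projective $3$-fold with a morphism to $\PP^1$, one of
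whose fibres is a smooth anticanonical K3 surface $S$. The pair $(Z,S)$ is a
\emph{building block} if $-K_Z$ is primitive, $H^2(Z,\Z)$ has primitive image
in $H^2(S,\Z)$, and $H^3(Z,\Z)$ (equivalently $H^4(Z,\Z)$) has no torsion.
\end{defi}

Let $Y$ be either of $Y_\pm$, and take any smooth $S\in|{-K_Y}|$ and any smooth
$\ccal\in|{-K_Y}|_S|$. As $H^1(\cO_Y)=0$, there are anticanonical sections with
$S=\{s=0\}$ and $\ccal=\{s=s'=0\}$. Then
\begin{equation}\label{eq:Z}
Z:=\Bl_\ccal Y=\{\lambda s+\lambda's'=0\}\subset Y\times\PP^1 ,
\end{equation}
and we identify $S$ with the fibre over $[1:0]$. The exceptional divisor is
$\ccal\times\PP^1$. The scheme-theoretic preimage of $q\in\ccal$ is the curve
$\ell=\{q\}\times\PP^1$, which meets $S$ transversally at $q$. Pulling a bundle
back from $Y$ to $Z$ does not change its cohomology, and we omit such
pull-backs from the notation.

The pair $(Z,S)$ is a building block (cf.\ \cite[Proposition 3.15]{CHNP}).
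Indeed, $-K_Z=[S]$ has degree $1$ on $\ell$. The groups $H^2(Z,\Z)$ and
$H^2(Y,\Z)$ have the same image in $H^2(S,\Z)$, which is primitive by the
Lefschetz theorem. Finally $H^3(Z,\Z)=H^3(Y,\Z)\oplus H^1(\ccal,\Z)$, and
$H^3(Y,\Z)$ is torsion-free because $Y$ is rational \cite{AM} ($Y_-$ is a
quadric bundle over $\PP^1$).

The next lemma is \cite[Lemma 2.5]{MNS} for $Y_+$; we recall its proof.

\begin{lemma}\label{lem:curve}
Let $S\subset Y_+$ be a smooth anticanonical surface. Every line
$U\subset T_qS$, at every point $q\in S$, is tangent to a smooth curve
$\ccal\in|\cO_S(2,3)|$ through $q$.
\end{lemma}

\begin{proof}
Embed $S$ by $\cO(2,3)$, and let $\Lambda$ be the projective line through $q$
with direction $U$. All curves in $S$ have degree at least $2$, so
$S\cap\Lambda$ is finite. A general hyperplane containing $\Lambda$ is
transverse to $S$ off this finite set by Bertini's theorem. It is also
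transverse at each point of the set, because the hyperplanes containing
$\Lambda$ have no plane in common. It cuts out the required curve.
\end{proof}

\subsection{The matching}

\begin{defi}\label{def:match}
A diffeomorphism $\hkr:S_+\to S_-$ of K3 surfaces is a \emph{hyper-K\"ahler
rotation} for K\"ahler classes $\alpha_\pm$ if there are hyper-K\"ahler triples
on $S_\pm$, with $[\omega^I_\pm]=\alpha_\pm$ and $\omega^J_\pm+i\omega^K_\pm$
holomorphic, such that
\[
\hkr^*(\omega^I_-,\omega^J_-,\omega^K_-)=(\omega^J_+,\omega^I_+,-\omega^K_+).
\]
It is a \emph{matching} of building blocks $(Z_\pm,S_\pm)$ if $\alpha_\pm$ is
the restriction of a K\"ahler class $k_\pm$ on $Z_\pm$.
\end{defi}

Such an $\hkr$ is an orientation-preserving isometry, and
$\alpha_+^2=\alpha_-^2$.

On a smooth anticanonical surface $S_\pm\subset Y_\pm$, let $A_\pm$ and $B_\pm$
be the classes of $\cO(1,0)$ and $\cO(0,1)$, so that
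\[
A_\pm^2=0,\qquad B_\pm^2=2,\qquad A_+\cdot B_+=3,\qquad A_-\cdot B_-=4 .
\]
From now on, degrees and stability on $S_\pm$ refer to the polarisations
\[
\cA_+:=A_++B_+\quad\text{and}\quad\cA_-:=2A_-+B_- ,
\]
whose squares are $8$ and $18$. The classes $y_+:=5A_+-3B_+$ and
$y_-:=5A_--2B_-$ have degree zero. The following is one of the orthogonal
matchings of rank $2$ Fano $3$-folds tabulated by Crowley and Nordstr\"om, with
the metrics scaled so that $\alpha_\pm^2=72$.

\begin{prop}[{\cite[Section 6]{CN}}]\label{prop:match}
For a suitable double cover $Y_-$, there are smooth surfaces
$S_\pm\in|{-K_{Y_\pm}}|$ and a hyper-K\"ahler rotation $\hkr:S_+\to S_-$ for
the classes $3\cA_+$ and $2\cA_-$, such that $\hkr^*y_-=y_+$.
\end{prop}

\begin{rmk}
The underlying arithmetic is quickly checked. With
$N_\pm=\Z A_\pm\oplus\Z B_\pm$ one has $y_\pm^2=-72$, $y_+\cdot N_+=9\Z$ and
$y_-\cdot N_-=8\Z$. So identifying $y_+$ with $y_-$ and setting
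$n_+\cdot n_-=-(n_+\cdot y_+)(n_-\cdot y_-)/72$ gives an even lattice of rank
$3$, in which $\cA_\pm\perp N_\mp$. Every even lattice of rank $3$ embeds
primitively in the K3 lattice, and the orthogonal gluing of
\cite[Section 6]{CHNP} applies.
\end{rmk}

This $\hkr$ is a matching of the blocks \eqref{eq:Z} for \emph{all} smooth
curves $\ccal_\pm$. Indeed, the classes
\begin{equation}\label{eq:k}
k_+=c_1(\cO(3,3))+[S_+]\quad\text{and}\quad k_-=c_1(\cO(4,2))+[S_-]
\end{equation}
come from ample classes on $Y_\pm\times\PP^1$, and they restrict to $3\cA_+$
and $2\cA_-$.

\section{Kernel bundles over building blocks}\label{sec:bundles}

We drop the subscript $\pm$ when only one side is involved. A sheaf is
\emph{acyclic} if all its cohomology vanishes, including $H^0$. For a rank $2$
bundle on $S$ we put $\Delta=4c_2-c_1^2$, which is unchanged by twisting.

\subsection{Construction of \texorpdfstring{$E_+$}{E+}}

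On $Y=\PP^1\times\PP^2$, let $\Omega$ be the pull-back of
$\Omega^1_{\PP^2}(1)$, and put
\[
\cU:=\cO(-1,0)\oplus\Omega .
\]
Fix a point $q=(t,x)\in S$. Choose a section $\sigma_1$ of $\cO(1,0)$ with zero
scheme $\{t\}\times\PP^2$, and a section $\sigma_2$ of
$\Omega^*=\cO^3/\cO(0,-1)$ with zero scheme $\PP^1\times\{x\}$. Then
$\sigma=(\sigma_1,\sigma_2)\in H^0(\cU^*)$ vanishes only at $q$, and
$d\sigma:T_qY\to\cU^*|_q$ is an isomorphism.

Let $Z=\Bl_\ccal Y$ for a smooth curve $\ccal\in|\cO_S(2,3)|$ through $q$. The
zero scheme of $\sigma$ is $\ell$ on $Z$ and $q$ on $S$. We define $E=E_+$ and
$\cG_q$ by the exact sequences
\begin{align}
0\to E\to\cU\xrightarrow{\ \sigma\ }\cI_\ell\to0&\qquad\text{on }Z,
\label{eq:E+}\\
0\to\cG_q\to\cU|_S\xrightarrow{\ \sigma\ }\cI_q\to0&\qquad\text{on }S.
\label{eq:Gq}
\end{align}
The ideal of a smooth subvariety of codimension $2$ has projective dimension
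$1$, so $E$ and $\cG_q$ are locally free of rank $2$. Since $\ell$ is
transverse to $S$, the first sequence restricts to the second. In particular
$E|_S=\cG_q$, whichever curve $\ccal$ through $q$ is used.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item On $Y$, and hence on $Z$, the bundle $\cU$ is acyclic and
$H^2(\Endr\cU)=0$.
\item $H^1(Z,\cU^*\otimes\cI_\ell)=0$ and $H^1(S,\cU^*\otimes\cI_q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bundles $\cO_{\PP^1}(-1)$ and $\Omega^1_{\PP^2}(1)$ are acyclic. By the
K\"unneth formula, so are $\cU$ and the two middle summands of
\[
\Endr\cU=\cO\oplus\Omega(1,0)\oplus\Omega^*(-1,0)\oplus\Endr\Omega .
\]
The cohomology of the last summand can be computed on $\PP^2$, where $H^2$ is
right exact. It is a quotient of the acyclic bundle $\Omega^{\oplus3}$, so its
$H^2$ vanishes, as does that of $\cO$.

(ii) By the Euler sequence, $\cU^*$ is globally generated and
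$H^1(Y,\cU^*)=0$. Hence $H^1(Z,\cU^*)=0$. Also $H^1(S,\cU^*)=0$, because
$H^2(Y,\cU^*(-S))$ is dual to $H^1(Y,\cU)=0$. It remains to note that global
sections surject onto $H^0(\ell,\cU^*)=\cU^*|_q$.
\end{proof}

\subsection{Construction of \texorpdfstring{$E_-$}{E-}}

Now let $Y=Y_-$, and let $Q$ be a general fibre of $Y\to\PP^1$. It is a double
plane branched along a smooth conic, so $Q\cong\PP^1\times\PP^1$, and its
normal bundle is trivial. The curve $\Gamma=Q\cap S$ is smooth and
anticanonical in $Q$. Thus it is an elliptic curve, of class $A$ in $S$.

Let $M$ be the line bundle on $Q$ whose pencil $|M|$ is one of the two rulings.
We define $E=E_-$ as the kernel of its evaluation map,
\begin{equation}\label{eq:E-}
0\to E\to\cO_Y^2\to M\to0 ,
\end{equation}
and use the same name for its pull-back to $Z$. As $Q$ is a divisor, $E$ is
locally free of rank $2$, with $\det E=\cO(-Q)$. As $Q\not\subset S$,
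restriction gives an exact sequence
\begin{equation}\label{eq:E-S}
0\to E|_S\to\cO_S^2\to M|_\Gamma\to0,\qquad\deg M|_\Gamma=2 .
\end{equation}
Hence $\chi(E|_S)=4-2=2$. The Riemann--Roch formula $\chi=4+\frac12c_1^2-c_2$
now gives
\begin{equation}\label{eq:chern-}
c_1(E|_S)=-A,\qquad c_2(E|_S)=2,\qquad\Delta(E|_S)=8 .
\end{equation}

\begin{rmk}
A projection $\cO_Y^2\to\cO_Y$ maps $E_-$ onto the ideal of a line of $|M|$, so
\eqref{eq:E-} is a presentation of the dual of the bundle used on this side in
\cite{MNS}. Our $E_+$ is not a twist of theirs: the two determinants have
degrees $0$ and $-1$ on $\ell$.
\end{rmk}

\section{Stable bundles on \texorpdfstring{$S$}{S}}\label{sec:stable}

\subsection{Asymptotic stability of \texorpdfstring{$E_-$}{E-}}

\begin{prop}\label{prop:stable-}
The bundle $E_-|_{S_-}$ is stable.
\end{prop}

\begin{proof}
We have $\deg A=4$, so the slope is $-2$. Consider a non-zero map
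$\cL\to E|_S\subset\cO_S^2$ from a line bundle. If both its components vanish
along $\Gamma$, then $\cL$ embeds in $\cO_S(-\Gamma)$, and $\deg\cL\le-4$.

Otherwise $\cL|_\Gamma$ maps non-trivially to
$\ker(\cO_\Gamma^2\to M|_\Gamma)=M^{-1}|_\Gamma$, so $\cL\cdot A\le-2$. Since
$\cL^{-1}$ has a section and $B$ is nef, we also have $\cL\cdot B\le0$. Again
$\deg\cL=\cL\cdot(2A+B)\le-4$.
\end{proof}

\subsection{The bundles \texorpdfstring{$\cG_q$}{Gq} and their deformations}

Here $S\subset Y_+$, so that $\deg A=3$ and $\deg B=5$.

\begin{prop}\label{prop:recognise}
Every stable rank $2$ bundle $\cG\to S$ with $c_1=-A-B$ and $c_2=4$ is
isomorphic to $\cG_q$ for some $q\in S$.
\end{prop}

\begin{proof}
The twist $\cG(B)$ has $c_1=B-A$ and $c_2=1$, hence slope $1$ and $\chi=1$. By
stability $H^2(\cG(B))^*=\Hom(\cG(B),\cO_S)=0$, so $\cG(B)$ has a non-zero
section. Curves have degree at least $1$, so stability forbids this section to
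vanish along a curve. As $c_2=1$, its zero scheme is one reduced point $p$,
and the Koszul complex gives
\begin{equation}\label{eq:ext}
0\to\cO_S(-B)\to\cG\to\cI_p(-A)\to0 .
\end{equation}

The line bundle $\cO_S(B-A)$ is acyclic, because $\cO_Y(-1,1)$ and
$\cO_Y(-3,-2)$ are. So for any subscheme $W\subset S$, Serre duality gives
\begin{equation}\label{eq:W}
\Ext^1(\cI_W(-A),\cO_S(-B))^*=H^1(\cI_W(B-A))=H^0(\cO_W(B-A)).
\end{equation}
For $W=p$ this space has dimension $1$. Therefore $\cG$ is, up to isomorphism,
the only locally free sheaf fitting in a sequence \eqref{eq:ext}.

Let $g=\PP^1\times\{x\}$ be the fibre of $Y\to\PP^2$ through $p$. If
$g\subset S$, then \eqref{eq:W} vanishes for $W=g$, since $(B-A)\cdot g=-1$.
The inclusion $\cI_g(-A)\subset\cI_p(-A)$ then lifts to $\cG$. This contradicts
stability, because $\cI_g(-A)$ and $\cG$ both have slope $-4$. Hence the scheme
$g\cap S$ is a divisor $p+q$ of degree $2$ on $g$, possibly with $q=p$.

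For this $q$, consider the projection $\cG_q\to\cO_S(-A)$ to the first summand
of $\cU|_S$. The map $\sigma_2:\Omega|_S\to\cO_S$ has image $\cI_{g\cap S}$
and, its zeros being isolated, kernel $\det\Omega|_S=\cO_S(-B)$. So the
projection has kernel $\cO_S(-B)$, and its image consists of the local sections
$a$ for which $\sigma_1a$ vanishes on $g\cap S=p+q$. Since $\sigma_1|_g$ has
divisor $q$, this condition says exactly that $a(p)=0$. Thus $\cG_q$ also fits
in a sequence \eqref{eq:ext}, and $\cG_q\cong\cG$.
\end{proof}

Moving $q$ deforms $\cG_q$, and moving it along $\ccal$ deforms $E$ as well. We
need this only to first order. Note that $H^1(\Endr)=H^1(\Endr_0)$ on both $S$
and $Z$, because $H^1(\cO)=0$.

\begin{prop}\label{prop:kappa}
For each $q\in S$ there is an injective linear map
$\kappa:T_qS\to H^1(S,\Endr_0\cG_q)$ such that, for every smooth
$\ccal\in|\cO_S(2,3)|$ through $q$, the bundle $E\to\Bl_\ccal Y$ satisfies
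$\kappa(T_q\ccal)\subset\image(\res)$.
\end{prop}

\begin{proof}
Choose sections $\tau_u\in H^0(Y,\cU^*)$, depending linearly on $u\in T_qS$,
with $\tau_u(q)=d\sigma(u)$. A local section $e$ of $\cG_q$ satisfies
$\langle\sigma,e\rangle=0$. Differentiating along $u$ and using $\sigma(q)=0$,
we get $\langle\tau_u,e\rangle(q)=0$. So $\tau_u$ maps $\cG_q$ into $\cI_q$. We
let $\kappa(u)$ be the image of $\tau_u|_{\cG_q}$ under the connecting map
\[
\Hom(\cG_q,\cI_q)\to\Ext^1(\cG_q,\cG_q)
\]
of \eqref{eq:Gq}.

Suppose that $\kappa(u)=0$. Then $\tau_u|_{\cG_q}=\sigma\circ\psi$ for some
$\psi:\cG_q\to\cU|_S$. This $\psi$ extends to an endomorphism of $\cU|_S$,
because
\[
\Ext^1(\cI_q,\cU|_S)=H^1(S,\cU^*\otimes\cI_q)^*=0
\]
by Lemma \ref{lem:U}. Now $\tau_u-\sigma\circ\psi$ kills $\cG_q$, so it factors
through $\cI_q$. As $\Hom(\cI_q,\cO_S)=\C$, it is a multiple of $\sigma$.
Evaluation at $q$ gives $\tau_u(q)=0$, and hence $u=0$.

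Finally let $u\in T_q\ccal$. Since $Z$ contains $\ccal\times\PP^1$, the vector
$(u,0)$ is tangent to $Z$ at every point of $\ell$. The same differentiation
therefore shows that $\tau_u$ maps $E$ into $\cI_\ell$. The connecting map of
\eqref{eq:E+} sends $\tau_u|_E$ to a class in $\Ext^1(E,E)$. This class
restricts to $\kappa(u)$, because \eqref{eq:E+} restricts to \eqref{eq:Gq}.
\end{proof}

\section{Inelasticity of the kernel bundles}\label{sec:inelastic}

\subsection{Inelasticity from Serre duality}

For a stable rank $2$ bundle $\cG$ on a K3 surface, $\Endr_0\cG$ has no $H^0$
and no $H^2$. So Riemann--Roch gives
\begin{equation}\label{eq:h1}
h^1(\Endr_0\cG)=\Delta(\cG)-6 .
\end{equation}
The next observation goes back to Tyurin; see \cite[Section 1]{SW}.

\begin{lemma}\label{lem:serre}
Let $E$ be a rank $2$ bundle on a building block $(Z,S)$ with $\Ext^2(E,E)=0$.
Then $E$ is inelastic. If also $E|_S$ is stable with $\Delta=8$, then $\res$ is
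injective and its image is a line in $H^1(S,\Endr_0E|_S)\cong\C^2$.
\end{lemma}

\begin{proof}
Since $K_Z=-S$, the space $H^1(\Endr_0(E)(-S))$ is dual to $H^2(\Endr_0E)$,
which is a summand of $\Ext^2(E,E)$. Both therefore vanish, and restriction to
$S$ gives an exact sequence
\[
0\to H^1(Z,\Endr_0E)\xrightarrow{\res}H^1(S,\Endr_0E|_S)
\to H^2(Z,\Endr_0(E)(-S))\to0 .
\]
The outer terms are dual to each other, so \eqref{eq:h1} gives the last claim.
\end{proof}

\subsection{Inelasticity of \texorpdfstring{$E_+$}{E+} and
\texorpdfstring{$E_-$}{E-}}

\begin{prop}\label{prop:ext2}
On $Z_\pm$ we have $\Ext^2(E_\pm,E_\pm)=0$.
\end{prop}

\begin{proof}
For $E=E_+$, apply $\Hom(\,\cdot\,,E)$ to the exact sequence
$0\to E\to\cU\to\cO_Z\to\cO_\ell\to0$. It suffices to see that
\[
H^2(\cU^*\otimes E),\qquad H^3(E),\qquad\Ext^4(\cO_\ell,E)
\]
all vanish. By \eqref{eq:E+} and Lemma \ref{lem:U}, the first lies between
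$H^1(\cU^*\otimes\cI_\ell)=0$ and $H^2(\Endr\cU)=0$. The second equals
$H^2(\cI_\ell)$, as $\cU$ is acyclic, and this lies between $H^1(\cO_\ell)=0$
and $H^2(\cO_Z)=0$. The third is zero because $Z$ is a smooth projective
$3$-fold.

For $E=E_-$ we may compute on $Y$. By \eqref{eq:E-}, it suffices to see that
$H^2(E)$ and $\Ext^3(M,E)$ vanish. The first lies between $H^1(M)=0$ and
$H^2(\cO_Y^2)=0$. The second is dual to $\Hom(E|_Q,M\otimes K_Q)$, as
$K_Y|_Q=K_Q$. Now $E|_Q$ has trivial determinant and surjects onto
$\ker(\cO_Q^2\to M)=M^{-1}$, so it is an extension of $M^{-1}$ by $M$. On the
lines of $|M|$, which cover $Q$, the bundles $M^{\pm1}$ have degree $0$ while
$M\otimes K_Q$ has degree $-2$. So there is no non-zero map
$E|_Q\to M\otimes K_Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:extend}}

By Proposition \ref{prop:recognise} we may assume that $\cG=\cG_q$. We have
$\Delta(\cG)=8$, so the injection $\kappa$ of Proposition \ref{prop:kappa} is
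an isomorphism by \eqref{eq:h1}. Use Lemma \ref{lem:curve} to choose $\ccal$
through $q$ with $T_q\ccal=\kappa^{-1}(V)$, and define $E$ by \eqref{eq:E+}.
Then $E|_S=\cG$. By Proposition \ref{prop:ext2} and Lemma \ref{lem:serre}, $E$
is inelastic and $\image(\res)$ is a line. This line contains
$\kappa(T_q\ccal)=V$, so it equals $V$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $Y_-$, $S_\pm$ and $\hkr$ from Proposition \ref{prop:match}. Choose any
smooth curve $\ccal_-$ in the base-point-free system $|\cO_{S_-}(1,2)|$, and on
$Z_-=\Bl_{\ccal_-}Y_-$ put
\[
F_-:=E_-\otimes\cO(3,-1).
\]
By \eqref{eq:chern-} and Proposition \ref{prop:stable-}, the bundle
$F_-|_{S_-}$ is stable, with $c_1=y_-$ and $\Delta=8$. It has degree zero, so
it carries an irreducible ASD unitary connection $\theta_-$. By Proposition
\ref{prop:ext2} and Lemma \ref{lem:serre}, $F_-$ is inelastic and
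$\image(\res_-)$ is a complex line.

Since $\hkr$ is an orientation-preserving isometry, the connection
$\theta_+:=\hkr^*\theta_-$ is irreducible and ASD on $S_+$. It makes
$\hkr^*(F_-|_{S_-})$ into a stable holomorphic bundle $\cF$, with $c_1=y_+$ and
$\Delta=8$. Let $\bar\hkr:\cF\to F_-|_{S_-}$ be the tautological lift of
$\hkr$. The twist $\cG:=\cF\otimes\cO(-3,1)$ is stable, with $c_1=-A_+-B_+$ and
$c_2=4$.

Consider the real $2$-plane
\[
P:=\bar\hkr^*\image(\res_-)\ \subset\ H^1_{\theta_+}
\cong H^1(S_+,\Endr_0\cG)\cong\C^2 .
\]
There is a complex line $V$ with $V\cap P=0$. If $P$ is itself a complex line,
take any other one. If not, a real basis $a,b$ of $P$ is a complex basis of
$\C^2$, and $V=\C(a+ib)$ will do.

The curve $\ccal_+$ has played no role so far. Choose it by applying Theorem
\ref{thm:extend} to $\cG$ and $V$. Let $E_+$ be the resulting bundle on
$Z_+=\Bl_{\ccal_+}Y_+$, and put
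\[
F_+:=E_+\otimes\cO(3,-1).
\]
The map $\hkr$ is a matching of $(Z_\pm,S_\pm)$ for the classes \eqref{eq:k}.
We have $F_+|_{S_+}=\cF$, which is stable with instanton
$\theta_+=\bar\hkr^*\theta_-$; this gives asymptotic stability and
compatibility. The bundle $F_+$ is inelastic because $E_+$ is. Transversality
holds because
\[
\image(\res_+)\cap\bar\hkr^*\image(\res_-)=V\cap P=0 .
\]
Finally, inelasticity makes each $\res_\pm$ injective, and each image is a line
in $\C^2$, which gives the stated dimensions. \qed

\end{document}
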